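\documentclass{amsart}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\cO}{\mathcal O}
\newcommand{\Z}{\mathbb Z}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exa}[equation]{Example}

\begin{document}

\title[Tensor products of Leavitt path algebras]{Tensor products of Leavitt path algebras via a two-term complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ara and Corti\~nas that tensor products of Leavitt path algebras of non-acyclic finite quivers with different numbers of factors have different Hochschild homology, and hence are not Morita equivalent. It rests on a bimodule resolution of length one, due to Chen, Li and Wang, whose exactness we check in a few lines. The same resolution gives the whole Hochschild homology of a Leavitt path algebra. It also shows that, over any field, there is no nonzero homomorphism $L_2\otimes L_2\to L_2$, which answers a question of Ara and Corti\~nas.
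\end{abstract}

\maketitle

\section{Introduction}

The Cuntz algebra $\cO_2$ is isomorphic to its tensor square, by a theorem of Elliott \cite{Ror}. Its algebraic counterpart over a field $k$ is the Leavitt algebra $L_2$, generated by $x_1,x_2,x_1^*,x_2^*$ subject to $x_i^*x_j=\delta_{i,j}$ and $x_1x_1^*+x_2x_2^*=1$, and here the corresponding statement is false. Ara and Corti\~nas \cite{AC} proved much more. If $1\le n<m\le\infty$ and the $E_i$ and $F_j$ are non-acyclic finite quivers, then $\bigotimes_{i=1}^nL(E_i)$ and $\bigotimes_{j=1}^mL(F_j)$ have different Hochschild homology, and so they are not Morita equivalent.

\medskip

In this paper we give a short proof of that result (Theorem \ref{thm:main}). The Hochschild homology of $L=L(E)$ consists of the kernel and cokernel of a single map $1-T$, where
\[
T(x)=\sum_{\alpha\in E_1}\alpha^*x\alpha .
\]
So it vanishes above degree one. It does not vanish in degree one, because $T$ fixes the sum of the rotations of a cycle. The K\"unneth formula then counts the factors. The whole argument is contained in Lemmas \ref{lem:count} and \ref{lem:res} and Proposition \ref{prop:two}. It quotes only the K\"unneth formula and Morita invariance, and it needs no structure theory of $L$.

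\medskip

The proof in \cite{AC} first removes the sources of $E$ and presents $L$ as a corner skew Laurent polynomial ring. It then combines Wodzicki's excision theorem with Lorenz's theorem on crossed products, and follows the resulting maps through a direct limit of matrix algebras. The generalization in \cite{ACM} also goes through skew Laurent polynomials. For $L_2$ and $L_2\otimes L_2$ there is a shorter argument, due to Bell and Bergman and to Dicks (see \cite[Example 5.2]{AC} and \cite[\S3.5]{Abr}). It uses that $L_2$ is hereditary and not von Neumann regular, together with a lower bound for the global dimension of a tensor product. It gives no upper bound for a product of several factors; for commutative coefficient rings such bounds are in \cite{LN}.

The work closest to ours is that of Chen, Li and Wang \cite{CLW}, who found the resolution in Lemma \ref{lem:res}. They prove it exact by constructing a derivation of $L$ and using it to split the resolution off the relative bar resolution. Their theorem would supply the upper bound missing from the argument by global dimension, although that route does not give the assertion about Hochschild homology. We take the resolution from \cite{CLW}. From \cite{AC} we take the use of the top nonvanishing degree and of the sum of rotations. The simplification has two parts. Exactness follows from a degree count and two multiplications, with no derivation or bar resolution. Then the required homology class can be read off, with no need to compute the homology or to analyze modules.

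\medskip

The rest of the paper consists of complements. We recover the full computation of $HH_*(L(E))$ in \cite[Theorem 4.4]{AC}, now allowing sources (Theorem \ref{thm:hh}), and we amend one step of \cite{AC} concerning infinite products (Remark \ref{rem:inf}). Finally we show that a product with more factors does not even embed in a matrix algebra over a product with fewer (Theorem \ref{thm:emb}). In particular \cite[Question 5.7]{AC}, which asks for a unital homomorphism $L_2\otimes L_2\to L_2$, has a negative answer. Brownlowe and S\o rensen \cite{BS} ruled out unital $*$-embeddings with coefficients in $\Z$; we know of no earlier answer over a field.

\medskip

\paragraph{\em Notations.} Throughout, $k$ is a field and $\otimes=\otimes_k$. Algebras are unital $k$-algebras and, as in \cite{AC}, Morita equivalences are $k$-linear. An infinite tensor product is the direct limit of the finite ones along the maps $x\mapsto x\otimes1$. We put $R^e=R\otimes R^{op}$, $HH_p(R,M)=\Tor_p^{R^e}(M,R)$ and $HH_p(R)=HH_p(R,R)$. Quivers have at least one vertex. Closed paths have positive length, and a quiver is \emph{non-acyclic} if it contains one. Numbered references to \cite{AC} are to the arXiv version.

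\section{Hochschild homology}

We use two textbook facts. First, Morita equivalent algebras have isomorphic Hochschild homology \cite[Theorem 9.5.6]{Wei}. Second, the tensor product of projective bimodule resolutions of $R$ and $S$ is a projective bimodule resolution of $R\otimes S$, and this gives the natural K\"unneth isomorphism \cite[9.4.1]{Wei}
\begin{equation}\label{eq:kun}
HH_*(R\otimes S)\cong HH_*(R)\otimes HH_*(S)
\end{equation}
of graded vector spaces. Put
\[
h(R)=\sup\{p: HH_p(R)\ne0\},
\]
with $h(R)=-\infty$ if $HH_*(R)=0$.

\begin{lem}\label{lem:count}
Let $R_1,R_2,\dots$ be algebras.
\begin{enumerate}
\item[i)] If $h(R_1)=\dots=h(R_n)=1$, then $h(R_1\otimes\dots\otimes R_n)=n$.
\item[ii)] If $h(R_j)=1$ for infinitely many $j$, then $h(\bigotimes_{j=1}^\infty R_j)=\pm\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:kun}, $h(R\otimes S)=h(R)+h(S)$ whenever $h(R)$ is finite. This proves i). In ii), for each $n$ we can split off $n$ factors and write the product as $R\otimes S$ with $h(R)=n$. Since $h(S)$ is nonnegative or $-\infty$, the value of $h$ on the product is either $-\infty$ or at least $n$ for every $n$.
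\end{proof}

\section{Hochschild homology of the Leavitt path algebra}

Let $E=(E_0,E_1,r,s)$ be a finite quiver, and let $E_0'\subset E_0$ be the set of vertices which are not sinks. The algebra $L=L(E)$ is generated by orthogonal idempotents $v\in E_0$ with sum $1$ and by elements $\alpha\in s(\alpha)Lr(\alpha)$ and $\alpha^*\in r(\alpha)Ls(\alpha)$, for $\alpha\in E_1$, subject to
\[
\alpha^*\beta=\delta_{\alpha,\beta}\,r(\alpha)\quad(\alpha,\beta\in E_1),
\qquad
v=\sum_{s(\alpha)=v}\alpha\alpha^*\quad(v\in E_0').
\]
It is $\Z$-graded, with $|\alpha|=1$ and $|\alpha^*|=-1$. Every vertex is nonzero in $L$, as the usual representation on paths shows. Its basis consists of the paths which are infinite or end at a sink. A vertex $v$ projects onto the paths starting at $v$, of which there is at least one, and $\alpha$ and $\alpha^*$ respectively add and delete an initial $\alpha$, giving zero when this is impossible.

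Consider the bimodules
\[
P=\bigoplus_{v\in E_0}Lv\otimes vL,\qquad P'=\bigoplus_{v\in E_0'}Lv\otimes vL .
\]
They are direct summands of $L\otimes L$, hence projective. Define bimodule maps $\mu:P\to L$ and $\theta:P\to P$ by
\[
\mu(a\otimes b)=ab,\qquad \theta(a\otimes b)=\sum_{\alpha\in E_1}a\alpha\otimes\alpha^*b .
\]
The next statement is \cite[Theorem 4.1]{CLW} for finite quivers; we prove it directly.

\begin{lem}\label{lem:res}
The sequence $0\to P'\xrightarrow{1-\theta}P\xrightarrow{\ \mu\ }L\to0$ is exact.
\end{lem}

\begin{proof}
Grade $P$ by the degree of the left tensor factor. Then $\theta$ raises degrees by one, so the lowest component of a nonzero $x\in P'$ survives in $x-\theta x$. Thus $1-\theta$ is injective.

The last defining relation says that $\mu$ factors through $Q=P/(1-\theta)P'$. The class $z$ of $\sum_vv\otimes v$ generates the bimodule $Q$ and commutes with the vertices. Given an arrow $\alpha$, put $v=s(\alpha)$. In $Q$ we have
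\[
v\otimes v=\sum_{s(\beta)=v}\beta\otimes\beta^* .
\]
Multiplying by $\alpha$ on the right, and separately by $\alpha^*$ on the left, we get
\[
z\alpha=v\otimes\alpha=\alpha\otimes r(\alpha)=\alpha z,\qquad
\alpha^*z=\alpha^*\otimes v=r(\alpha)\otimes\alpha^*=z\alpha^* .
\]
So $z$ commutes with $L$, and $Q=Lz$. Since $\mu(az)=a$, the map $Q\to L$ is bijective.
\end{proof}

Now set
\[
X=\bigoplus_{v\in E_0}vLv,\qquad X'=\bigoplus_{v\in E_0'}vLv,\qquad
T:X\to X,\quad T(x)=\sum_{\alpha\in E_1}\alpha^*x\alpha .
\]
Write $\sigma$ for the rotation of closed paths, $\sigma(\alpha_1\alpha_2\cdots\alpha_l)=\alpha_2\cdots\alpha_l\alpha_1$. The relation $\alpha^*\beta=\delta_{\alpha,\beta}r(\alpha)$ gives $T(c)=\sigma(c)$ for each closed path $c$.

\begin{prop}\label{prop:two}
The complex $1-T:X'\to X$, placed in degrees $1$ and $0$, computes $HH_*(L)$. If $E$ is non-acyclic, then $h(L)=1$.
\end{prop}

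\begin{proof}
Apply $L\otimes_{L^e}-$ to the resolution of Lemma \ref{lem:res}. The map $x\otimes(a\otimes b)\mapsto bxa$ identifies $L\otimes_{L^e}(Lv\otimes vL)$ with $vLv$, and it turns $\theta$ into $T$. This proves the first assertion, so $h(L)\le1$.

Let $c$ be a closed path of minimal length $l$. Its rotations start at distinct vertices, and $T$ permutes them cyclically. Hence $x=c+\sigma(c)+\dots+\sigma^{l-1}(c)$ lies in $\ker(1-T)=HH_1(L)$. It is nonzero, because $c^*x=c^*c=r(c)$.
\end{proof}

This is all that Theorem \ref{thm:main} requires, but the same complex also gives the homology in full. Let $V_m$ be the vector space with basis the closed paths of length $m\ge1$. Let $N$ be the $E_0'\times E_0$ matrix whose $(v,w)$ entry counts the arrows from $v$ to $w$, so that
\[
1-N^t:k^{E_0'}\to k^{E_0},\qquad v\mapsto v-\sum_{s(\alpha)=v}r(\alpha).
\]
The grading of $L$ induces one on $HH_p(L)$, whose component of weight $m$ we denote by ${}_mHH_p(L)$.

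\begin{thm}\label{thm:hh}
For every finite quiver $E$, we have $HH_p(L)=0$ for $p\ge2$, and
\begin{align*}
{}_0HH_0(L)&\cong\coker(1-N^t), & {}_0HH_1(L)&\cong\ker(1-N^t),\\
{}_mHH_0(L)&\cong\coker(1-\sigma|_{V_{|m|}}), & {}_mHH_1(L)&\cong\ker(1-\sigma|_{V_{|m|}})\qquad(m\ne0).
\end{align*}
\end{thm}

\begin{proof}
The maps in Lemma \ref{lem:res} preserve total degree, so the identification in Proposition \ref{prop:two} respects weights. Paths are linearly independent in $L$, and so are their adjoints. Indeed, paths of different lengths have different degrees, and $\gamma^*\nu=\delta_{\gamma,\nu}r(\gamma)$ for paths of equal length. Thus $X$ contains
\[
Y=k^{E_0}\oplus\bigoplus_{m\ge1}(V_m\oplus V_m^*),
\]
the span of the vertices, the closed paths and their adjoints. The subspace $Y'=Y\cap X'$ is obtained by replacing $k^{E_0}$ with $k^{E_0'}$. Since
\[
T(v)=\sum_{s(\alpha)=v}r(\alpha),\qquad T(c)=\sigma(c),\qquad T(c^*)=\sigma(c)^*,
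\]
$T$ preserves $Y$, and the subcomplex $1-T:Y'\to Y$ has the homology stated.

It remains to see that $1-T:X'/Y'\to X/Y$ is bijective. By the defining relations, $X$ is spanned by the products $\gamma\nu^*$ of paths with the same source and the same range. In particular $vLv=kv\subset Y$ for a sink $v$, so $X'/Y'=X/Y$. If $\gamma$ or $\nu$ has length zero, then $\gamma\nu^*\in Y$. Otherwise $T$ either kills $\gamma\nu^*$ or deletes the first arrow of both paths. Hence $T$ is locally nilpotent on $X/Y$, and $1-T$ is invertible there.
\end{proof}

\section{Applications}

\begin{thm}[Ara--Corti\~nas]\label{thm:main}
Suppose that $1\le n<m\le\infty$, and let
\[
A=\bigotimes_{i=1}^nL(E_i),\qquad B=\bigotimes_{j=1}^mL(F_j),
\]
where all the $E_i$ and $F_j$ are non-acyclic finite quivers. Then $HH_*(A)\not\cong HH_*(B)$. Consequently $A$ is not Morita equivalent to $B$.
\end{thm}

\begin{proof}
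By Proposition \ref{prop:two} and Lemma \ref{lem:count}, $h(A)=n$, whereas $h(B)=m$ if $m$ is finite and $h(B)=\pm\infty$ otherwise.
\end{proof}

\begin{exa}
In $L_2$ we have $T(x_1)=x_1$. So $x_1\otimes x_1$ defines a nonzero class in $HH_2(L_2\otimes L_2)$, while $HH_2(L_2)=0$.
\end{exa}

For infinite products, acyclic factors may be allowed, as in \cite[Theorem 5.5]{AC}.

\begin{cor}
The conclusion of Theorem \ref{thm:main} for $m=\infty$ holds for arbitrary finite quivers $E_i$ and $F_j$, provided that infinitely many $F_j$ are non-acyclic.
\end{cor}

\begin{proof}
An acyclic $E_i$ has a sink, so $1-N^t$ is not onto and $HH_0(L(E_i))\ne0$ by Theorem \ref{thm:hh}. Thus every $h(L(E_i))$ is $0$ or $1$, and $h(A)$ is finite by \eqref{eq:kun}. Lemma \ref{lem:count} still gives $h(B)=\pm\infty$.
\end{proof}

\begin{rem}\label{rem:inf}
The value $h(B)=-\infty$ does occur. Modulo commutators in $L_2$ we have $1=\sum x_ix_i^*\equiv\sum x_i^*x_i=2$, so the class of $1$ in $HH_0(L_2)$ is zero. By \eqref{eq:kun}, each map $R\to R\otimes L_2$ then induces zero on $HH_*$. Since $HH_*$ commutes with direct limits, $HH_*(\bigotimes_{j=1}^\infty L_2)=0$. The proof of \cite[Lemma 2.3]{AC} asserts that such a product has nonzero homology in all positive degrees. Lemma \ref{lem:count} ii) replaces that step, and the conclusions drawn from it remain valid.
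\end{rem}

\section{Embeddings}

We end by showing that Lemma \ref{lem:res} also obstructs embeddings. The next lemma adapts an idea of Resco \cite{Res}, who bounded the transcendence degree of the subfields of a division algebra $D$ by means of the global dimension of $D\otimes k(t_1,\dots,t_d)$.

\begin{lem}\label{lem:trdeg}
If an algebra $R$ has a projective bimodule resolution of length $n$, then any $n+1$ pairwise commuting elements of $R$ are algebraically dependent over $k$.
\end{lem}

\begin{proof}
Let $C=k[t_1,\dots,t_d]\subset R$ be a polynomial subalgebra with field of fractions $K$; we must show that $d\le n$. For an $R$-bimodule $M$ put $\overline M=K\otimes_CM\otimes_CK$. This is the localization of the $C^e$-module $M$ at the elements $f\otimes g$ with $f,g\ne0$, so $M\mapsto\overline M$ is exact. It sends $R\otimes R$ to
\[
(K\otimes_CR)\otimes(R\otimes_CK),
\]
which is free over $K\otimes K$ because both factors are $K$-vector spaces, and is therefore flat over $C^e$. Hence $\overline R$ has a flat resolution of length $n$ over $C^e$, and $HH_p(C,\overline R)=0$ for $p>n$.

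On the other hand, the Koszul complex of the regular sequence $t_i\otimes1-1\otimes t_i$ is a free resolution of $C$ over $C^e$. It gives
\[
HH_d(C,\overline R)=\{x\in\overline R: t_ix=xt_i\text{ for all }i\}.
\]
This space contains the image of $1\in R$, which is nonzero since $f\cdot1\cdot g\ne0$ for all nonzero $f,g\in C$. Thus $d\le n$.
\end{proof}

\begin{thm}\label{thm:emb}
Let $A$ be a tensor product of $n$ Leavitt path algebras of finite quivers, and let $q\ge1$. Then no homomorphism $k[t_1,\dots,t_{n+1}]\to M_q(A)$, unital or not, is injective. In particular, the algebra $B$ of Theorem \ref{thm:main} does not embed in $M_q(A)$.
\end{thm}

\begin{proof}
The algebra $M_q(k)$ is projective as a bimodule over itself. Tensoring it with $n$ resolutions from Lemma \ref{lem:res}, we obtain a projective bimodule resolution of $M_q(A)$ of length $n$. By Lemma \ref{lem:trdeg}, the images of the $t_i$ satisfy a nonzero polynomial $f$. The polynomial $t_1f$ has no constant term, so it lies in the kernel even if the homomorphism is not unital.

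If $c_j$ is a closed path in $F_j$, then its powers are nonzero and have distinct degrees. So $k[c_1]\otimes\dots\otimes k[c_{n+1}]\subset B$ is a polynomial algebra in $n+1$ variables.
\end{proof}

\begin{cor}
For every finite quiver $E$ and every $q\ge1$, the only homomorphism $L_2\otimes L_2\to M_q(L(E))$ is zero. In particular, there is no unital homomorphism $L_2\otimes L_2\to L_2$.
\end{cor}

\begin{proof}
By Theorem \ref{thm:emb}, the kernel contains an element $u=\sum\lambda_{ij}\,x_1^i\otimes x_1^j$ with some $\lambda_{ij}\ne0$. Since $x_2^*(x_1^*)^ix_1^lx_2=\delta_{i,l}$, it also contains
\[
\big(x_2^*(x_1^*)^i\otimes x_2^*(x_1^*)^j\big)\,u\,(x_2\otimes x_2)=\lambda_{ij}\cdot1 .\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{Abr} G. Abrams, \emph{Leavitt path algebras: the first decade}, Bull. Math. Sci. \textbf{5} (2015), 59--120.

\bibitem{AC} P. Ara and G. Corti\~nas, \emph{Tensor products of Leavitt path algebras}, Proc. Amer. Math. Soc. \textbf{141} (2013), 2629--2639; arXiv:1108.0352.

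\bibitem{ACM} G. Arnone, G. Corti\~nas and D. Mukherjee, \emph{Homology of Steinberg algebras}, arXiv:2412.15112.

\bibitem{BS} N. Brownlowe and A. P. W. S\o rensen, \emph{$L_{2,\Z}\otimes L_{2,\Z}$ does not embed in $L_{2,\Z}$}, arXiv:1603.03618.

\bibitem{CLW} X.-W. Chen, H. Li and Z. Wang, \emph{An explicit projective bimodule resolution of a Leavitt path algebra}, arXiv:1711.01876.

\bibitem{LN} V. Lopatkin and T. G. Nam, \emph{On the homological dimensions of Leavitt path algebras with coefficients in commutative rings}, J. Algebra \textbf{481} (2017), 273--292.

\bibitem{Res} R. Resco, \emph{Transcendental division algebras and simple Noetherian rings}, Israel J. Math. \textbf{32} (1979), 236--256.

\bibitem{Ror} M. R\o rdam, \emph{A short proof of Elliott's theorem: $\cO_2\otimes\cO_2\cong\cO_2$}, C. R. Math. Rep. Acad. Sci. Canada \textbf{16} (1994), 31--36.

\bibitem{Wei} C. A. Weibel, \emph{An introduction to homological algebra}, Cambridge Studies in Advanced Mathematics, vol. 38, Cambridge University Press, 1994.

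\end{thebibliography}

\end{document}
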